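\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\erf}{erf}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newenvironment{proof}{\par\noindent{\bf Proof.}\ }{\hfill$\square$\par\medskip}

\title{\Large\bf Global-in-time bounds, relaxation and periodic solutions\\
for the NNLIF neuron model with synaptic delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A synaptic delay makes every classical solution of the Nonlinear Noisy Leaky
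Integrate and Fire (NNLIF) model global in time, by a theorem of C\'aceres,
Roux, Salort and Schneider. We turn this theorem into a quantitative one.
First, for every connectivity and every delay, the density is bounded uniformly
in time and the firing rate grows at most exponentially. Below an explicit
positive connectivity, the firing rate is eventually bounded by a constant that
depends neither on the delay nor on the initial datum. Some restriction is
needed: we find the exact growth rate of the activity for strong excitation,
and we construct solutions that blow up in infinite time for weak excitation
and small noise. Secondly, all solutions converge exponentially to the steady
state in a range of connectivities independent of the delay and of the datum.
Finally, for every positive delay, sufficiently inhibitory networks have a
nonconstant periodic solution, and we compute its period asymptotically. The
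proofs use a folding of the voltage axis that removes the firing rate from the
equation, a boundary super-solution, Harris' method and a return map.
\end{abstract}

\noindent{\bf AMS Class. No}: 35K60, 35B10, 35B40, 35Q84, 92B20

\section{Introduction}

Mean-field equations are a standard way of asking whether a large network of
neurons relaxes, oscillates or synchronizes. In integrate and fire models, the
state of a neuron is its membrane potential $v$. The neuron spikes when $v$
reaches a threshold $V_F$, and it restarts from a reset value $V_R<V_F$. We
study the NNLIF equation, which goes back to Brunel and Hakim \cite{BH} (see
\cite{CR} for a survey):
\begin{equation}\label{eq}
\partial_t\rho+\partial_v\big[(-v+bN(t-D))\rho\big]-a\,\partial_{vv}\rho
=N(t)\,\delta_{V_R},\qquad v\le V_F,\quad t>0,
\end{equation}
together with
\begin{equation}\label{bc}
N(t)=-a\,\partial_v\rho(V_F,t),\quad \rho(V_F,t)=\rho(-\infty,t)=0,\quad
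\rho(\cdot,0)=\rho^0,\quad N=N^0\ \text{on }[-D,0].
\end{equation}
Here $\rho(\cdot,t)$ is the probability density of the potentials, $N$ is the
firing rate, $a>0$ measures the noise and $D$ is the synaptic delay. The
network is excitatory if the connectivity $b$ is positive and inhibitory if it
is negative. Throughout the paper,
\begin{equation}\label{bstar}
L:=V_F-V_R,\qquad b_*:=L\Big(1+\frac{L}{\sqrt a}+\frac{L^2}{2a}\Big)^{-2}.
\end{equation}

When $D=0$, solutions can blow up in finite time for every $b>0$
\cite{CCP,RS}. For $b<0$ they are global and bounded \cite{CGGS,CPSS}, and
Bhattacharya \cite{Bh} has recently shown that they converge to the steady
state whatever the strength of the inhibition.

When $D>0$, C\'aceres, Roux, Salort and Schneider \cite{CRSS} proved that all
classical solutions are global. The growth rate of their super-solution on a
delay interval depends on the maximum of $N$ on the preceding one, so the
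argument gives neither a uniform nor an exponential bound. Bounds are now
available for inhibitory inputs \cite{RiS}, \cite[Lemma 5.1]{Bh}. For large
$b>0$ the firing rate is known to be unbounded (see \cite{RS,CR}), and
simulations show the density approaching a plateau on $[V_R,V_F]$ \cite{CRL}.

The article \cite{CRSS} also proves convergence to the steady state for small
$|b|$, with a smallness condition that involves $D$ and, if $b>0$, the initial
datum. C\'aceres, Ca\~nizo and Ramos-Lora \cite{CCR1} obtained stability for
small $|b|$ and any delay, as well as linear instability for very negative $b$
and large $D$. In this last regime periodic solutions are observed numerically.
They have been studied through an approximate delay differential equation
\cite{IRSS} and through a discrete sequence of pseudo-equilibria \cite{CCR2}.
Rieutord and Salort \cite{RiS} justified the latter description in the limit
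$D\to\infty$, on finitely many delay intervals. To our knowledge, the existence
of a nonconstant periodic solution of \eqref{eq}--\eqref{bc} itself has
remained open.

We prove the following results for $D>0$.
\begin{enumerate}
\item Every solution satisfies
$\limsup_{t\to\infty}\|\rho(\cdot,t)\|_\infty\le1/b_*$. If $b<b_*$, then
$\limsup_{t\to\infty}N(t)$ is bounded independently of $D$ and of the datum. If
$b\ge b_*$, then $N$ grows at most at the exponential rate $D^{-1}\log(b/b_*)$
(Theorem \ref{th:main}).
\item For $b>L$, the activity per delay interval is either bounded or grows at
exactly the rate $D^{-1}\log(b/L)$, and growth does occur (Theorem
\ref{th:growth}). Hence both the threshold and the rate in point 1 are
asymptotically optimal as $L^2/a\to0$. On the other hand $b_*$ cannot be
replaced by $L$: if $0<V_F<b<L$, there are unbounded solutions for large delay
and small noise (Theorem \ref{th:pulse}). In particular, the convergence of all
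solutions for $0<b<L$ and $D>0$, listed among the expected behaviors in
\cite[Section 1]{CCR1}, does not hold for all $V_R$ and $V_F$.
\item There is $\eta=\eta(a,V_R,V_F)>0$ such that, for $|b|\le\eta$ and any
$D>0$, all solutions converge exponentially to the steady state (Theorem
\ref{th:conv}). For $b>0$ this statement is false without delay.
\item If $-b$ is large and $D\ge C/\sqrt{\log|b|}$, there is a periodic solution
of minimal period $2D+(1-e^{-2D})\log|b|+O(\sqrt{\log|b|})$ (Theorem
\ref{th:per}). Thus the theorem of \cite{Bh} extends to no positive delay.
\end{enumerate}

A constant external input can be absorbed by a translation of $v$, so we omit
it. Integrals without limits are taken in $v$ over $(-\infty,V_F)$. A constant
is called \emph{structural} if it depends only on $a$, $V_R$ and $V_F$. Unless
stated otherwise, $C$ denotes such a constant and may change from line to line.

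The paper is organized as follows. In the second section we treat the input as
a given function and wrap the voltage axis around a circle of length $L$. The
reset then cancels the loss at the threshold, and we obtain a bound on the
density that holds for all inputs. In the third section a super-solution
converts this bound into the main estimate on the firing rate, whose optimality
we then examine. The fourth section deals with long time behavior, first for
weak connectivity and then for strong inhibition. The appendix states the
results that we take from the literature.

\section{The folded equation on the circle}

In this section $I$ is an arbitrary continuous function on $[0,\infty)$, and we
consider the linear problem
\begin{equation}\label{lin}
\partial_t\rho+\partial_v\big[(I(t)-v)\rho\big]-a\,\partial_{vv}\rho
=N(t)\delta_{V_R},\qquad \rho(V_F,t)=0,\qquad N(t)=-a\,\partial_v\rho(V_F,t).
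\end{equation}
Equation \eqref{eq} corresponds to $I(t)=bN(t-D)$.

\begin{definition}[Admissible data]
A probability density $\rho^0$ on $(-\infty,V_F]$ is admissible if it is $C^1$
on $(-\infty,V_R]$ and on $[V_R,V_F]$, vanishes at $V_F$, and decays at
$-\infty$, together with its derivative, faster than any power of $|v|$. A pair
$(\rho^0,N^0)$ is admissible if, in addition, $N^0\in C([-D,0])$ is nonnegative
and $N^0(0)=-a\,\partial_v\rho^0(V_F)$.
\end{definition}

By a \emph{solution} we always mean the global classical solution with
admissible datum given by Theorem \ref{th:exist}. For a test function
$\varphi(v,t)$ of polynomial growth, with $\varphi$ and $\partial_v\varphi$
locally Lipschitz, integration by parts gives
\begin{equation}\label{weak}
\frac{d}{dt}\int\varphi\rho=\int(\cL\varphi)\rho
-N\big[\varphi(V_F,t)-\varphi(V_R,t)\big],\qquad
\cL:=\partial_t+(I-v)\partial_v+a\,\partial_{vv}.
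\end{equation}
Equivalently, the extension of $\rho$ by zero satisfies
\begin{equation}\label{line}
\partial_t\rho+\partial_v\big[(I-v)\rho\big]-a\,\partial_{vv}\rho
=N(\delta_{V_R}-\delta_{V_F})\qquad\text{on }\R.
\end{equation}
We denote by $m(t)$ and $\sigma(t)$ the mean and the standard deviation of
$\rho(\cdot,t)$. Three direct computations will be used repeatedly:
\begin{gather}
m'=-m+I-LN,\label{mean}\\
\cL\varphi_0\le-\varphi_0+(V_R-I)_+^2+2a\qquad\text{for }
\varphi_0(v):=(V_R-v)_+^2,\label{lyap}\\
\cL[f(X)]=-Xf'(X)+af''(X)\qquad\text{if }X=v-c(t)\text{ and }c'=-c+I.
\label{frame}
\end{gather}
Note that $\varphi_0$ vanishes at both $V_R$ and $V_F$. We first show that no
input can spread the population.

\begin{lemma}[Control of the variance]\label{lem:var}
For every $I$ and every $t\ge0$,
$\ \sigma(t)\le L/2+\sqrt a+e^{-t}\sigma(0)$.
\end{lemma}
\begin{proof}
We follow a window $[z,z+L]$ that moves with the drift but is not allowed to
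cross the threshold. Set
\[
y(t)=\min(m(0),V_R)+\int_0^te^sI(s)\,ds,\qquad
z(t)=e^{-t}\Big(y(t)-\max_{s\le t}\big(y(s)-e^sV_R\big)_+\Big).
\]
Then $z$ is locally Lipschitz, $z\le V_R$ and $z'=-z+I-\nu$, where $\nu\ge0$
vanishes almost everywhere on $\{z<V_R\}$. Let $\psi(x)=\dist(x,[0,L])^2$ and
$x=v-z(t)$. We have
\[
\cL[\psi(x)]=-x\psi'(x)+\nu\psi'(x)+a\psi''(x)\le-2\psi(x)+2a,
\]
because $x\psi'\ge2\psi$, and because $z=V_R$ implies $x\le L$ and so
$\psi'(x)\le0$. Moreover $\psi(V_F-z)\ge\psi(V_R-z)$, since $\psi$ is
nondecreasing on $[0,\infty)$. By \eqref{weak}, $q=\int\psi(v-z)\rho$ satisfies
$q'\le-2q+2a$. As $m(0)\in[z(0),z(0)+L]$, we have $q(0)\le\sigma(0)^2$. Hence
\[
\sigma(t)\le\Big(\int(v-z-L/2)^2\rho\Big)^{1/2}\le\frac L2+\sqrt{q(t)}
\le\frac L2+\sqrt{a+e^{-2t}\sigma(0)^2},
\]
which gives the claim.
\end{proof}

We now fold \eqref{line}. For $x\in\R/L\mathbb Z$, define
\[
u(x,t)=\sum_{j\in\mathbb Z}\rho(x+jL,t),\qquad
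F(x,t)=\sum_{j\in\mathbb Z}\big(x+jL-m(t)\big)\rho(x+jL,t).
\]
The points $V_R$ and $V_F$ coincide on the circle, so the two Dirac masses
cancel:
\begin{equation}\label{fold}
\partial_tu+\big(I(t)-m(t)\big)\partial_xu-a\,\partial_{xx}u=\partial_xF.
\end{equation}
The firing rate has disappeared, and the input only rotates the circle. This
transformation is related to the probabilistic device of adding the spike count
to the potential \cite{DIRT}. A different cancellation, specific to
instantaneous inhibition, is used in \cite{Bh}.

\begin{proposition}[Input-independent bound on the density]\label{prop:dens}
For every $I$, every solution of \eqref{lin} satisfies
\[
\|\rho(\cdot,t)\|_\infty\le\frac{C(1+\sigma(0)^2)}{\min(1,\sqrt t)}\quad(t>0),
\qquad\qquad \limsup_{t\to\infty}\|\rho(\cdot,t)\|_\infty\le\frac1{b_*}.
\]
\end{proposition}
\begin{proof}
Let $G_t$ be the kernel of $e^{ta\partial_{xx}}$ on the circle, and put
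$\omega_j=2\pi j/L$ and $k(t)=\|\partial_xG_t\|_{L^2}$. By Fourier series,
\[
\|G_t\|_\infty\le\frac1L+\frac1{\sqrt{4\pi at}},\qquad
k(t)^2=\frac2L\sum_{j\ge1}\omega_j^2e^{-2a\omega_j^2t}\le Ct^{-3/2}.
\]
The substitution $s=a\omega_1^2t$ gives $\int_0^\infty k=\sqrt L\,Z/(\sqrt2\pi a)$,
where $Z=\int_0^\infty(\sum_{j\ge1}j^2e^{-2j^2s})^{1/2}ds$. By the
Cauchy--Schwarz inequality with weight $s^{3/4}e^s$,
\[
Z^2\le\Gamma(\tfrac14)\Gamma(\tfrac74)\sum_{j\ge1}\frac{j^2}{(2j^2-1)^{7/4}}
\le4\sum_{j\ge1}j^{-3/2}\le12<2\pi^2 .
\]
Thus $\int_0^\infty k\le\sqrt L/a$.

The function $U(t)=\|u(\cdot,t)\|_\infty$ is locally bounded and dominates
$\|\rho(\cdot,t)\|_\infty$. The Cauchy--Schwarz inequality in the sum defining
$F$ gives $\|F\|_{L^2}\le\sigma\sqrt U$. We remove the transport term of
\eqref{fold} by a rotation, which preserves all these norms, and apply
Duhamel's formula:
\begin{equation}\label{duh}
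U(t)\le\frac1L+\frac1{\sqrt{4\pi at}}+\int_0^tk(t-s)\sigma(s)\sqrt{U(s)}\,ds.
\end{equation}
Let $\Theta=\sup_{t\le T}\min(1,\sqrt t)\,U(t)$ for some finite $T$. Since
$\int_0^tk(t-s)(1+s^{-1/4})\,ds\le C$, Lemma \ref{lem:var} and \eqref{duh} yield
$\Theta\le C+C(1+\sigma(0))\sqrt\Theta$. This proves the first bound.

In particular $U$ is bounded. Letting $t\to\infty$ in \eqref{duh}, we find that
$Y=(L\limsup U)^{1/2}$ satisfies $Y^2\le1+\kappa Y$ with
$\kappa=\frac La(\frac L2+\sqrt a)$. Hence $Y\le1+\kappa$, which is the second
bound.
\end{proof}

\section{Global-in-time bounds for the delayed model}

\subsection{A boundary super-solution and the main estimate}

As in \cite{CPSS,CRSS}, we control $N$ by comparison. Because the density is
already bounded, the super-solution is needed only on $[V_R,V_F]$ and does not
have to absorb the reset. This makes the estimate linear in the input.

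\begin{lemma}[From the density to the firing rate]\label{lem:bar}
Let $0<\tau\le t$ and $B\ge0$. Assume that a solution of \eqref{lin} satisfies
$\rho\le R$ and $I-v\le B$ on $[V_R,V_F]\times[t-\tau,t]$. Then
\[
N(t)\le\lambda_\tau R\Big(B+\sqrt{\frac a{\pi\tau}}\Big),\qquad\text{where }
\lambda_\tau:=\frac{e^\tau}{\erf(L/\sqrt{4a\tau})}\xrightarrow[\tau\to0]{}1 .
\]
\end{lemma}
\begin{proof}
On $(0,L)\times(0,\tau]$, the function $f(y,s)=e^{-s}\rho(V_F-y,t-\tau+s)$
solves $f_s-hf_y-af_{yy}=0$, with $h=I-v\le B$. Let
\[
E(y,s)=1-\erf\big(y/\sqrt{4as}\big),\qquad w=1-e^{-By/a}E .
\]
Since $w_y\ge0$ and $E_s=aE_{yy}$,
\[
w_s-hw_y-aw_{yy}\ge w_s-Bw_y-aw_{yy}=-Be^{-By/a}E_y\ge0 .
\]
Also $w(0,s)=0$, $w(y,0^+)=1$ for $y>0$, and $w(L,s)\ge\erf(L/\sqrt{4a\tau})$.
The maximum principle gives $f\le Rw/\erf(L/\sqrt{4a\tau})$. (At the corner
$(0,0)$ it suffices that $f\to0$ and $w\ge0$.) We compare the derivatives at
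$y=0$, where $w_y(0,\tau)=B/a+(\pi a\tau)^{-1/2}$ and
$N(t)=ae^\tau f_y(0,\tau)$.
\end{proof}

Taking $\tau=1$ and $B=|V_R|$, we obtain in particular
\begin{equation}\label{inhib}
I\le0\quad\Longrightarrow\quad N(t)\le C(1+\sigma(0)^2)\ \text{ for all }t\ge2 .
\end{equation}

\begin{theorem}[Global bounds - excitatory and inhibitory cases]\label{th:main}
Let $D>0$ and $b\in\R$, let $(\rho,N)$ be any solution of
\eqref{eq}--\eqref{bc}, and let $b_*$ be given by \eqref{bstar}.
\begin{enumerate}
\item[i)] The density is bounded on $(-\infty,V_F]\times[0,\infty)$, and
$\limsup_{t\to\infty}\|\rho(\cdot,t)\|_\infty\le1/b_*$.
\item[ii)] If $b\le\bar b$ for some $\bar b\in[0,b_*)$, then $N$ is bounded and
$\limsup_{t\to\infty}N(t)\le K$, where $K$ depends only on $a$, $V_R$, $V_F$ and
$\bar b$.
\item[iii)] If $b\ge b_*$, then
$\displaystyle\limsup_{t\to\infty}\frac{\log(1+N(t))}t\le\frac1D\log\frac b{b_*}$.
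\end{enumerate}
\end{theorem}
\begin{proof}
Point i) is Proposition \ref{prop:dens}. In case iii) we put $\bar b=b$. Given
$\theta>\bar b/b_*$, choose $R>1/b_*$ and $\tau>0$ such that
$\lambda_\tau R\bar b\le\theta$. By i) and Lemma \ref{lem:bar}, there is $t_0$
such that
\begin{equation}\label{rec}
N(t)\le\theta\max_{[t-D-\tau,\,t-D]}N+C_\theta\quad(t\ge t_0),\qquad
C_\theta=\lambda_\tau R\Big(|V_R|+\sqrt{\frac a{\pi\tau}}\Big).
\end{equation}
Hence $S(t)=\max_{[-D,t]}N$ satisfies
$S(t+D)\le\max\big(S(t),\theta S(t)+C_\theta\big)$ for $t\ge t_0$.

In case ii) we take $\theta<1$ and $K=C_\theta/(1-\theta)$. By induction
$S\le\max(S(t_0),K)$, and the upper limit in \eqref{rec} then gives
$\limsup N\le K$. In case iii) we get $S(t_0+nD)=O(\theta^n)$, and we let
$\theta$ decrease to $b/b_*$.
\end{proof}

\subsection{Unbounded firing rates in excitatory networks}

We describe two mechanisms that make $N$ unbounded. In the first one, the
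number of spikes is multiplied at each delay interval. The proof rests on the
first moment, which was already used in \cite{CCP,CRSS,RS}. We write
\[
A_n=\int_{(n-1)D}^{nD}N(t)\,dt,\qquad
H(v)=\frac1a\int_v^{V_F}e^{y^2/2a}\int_{-\infty}^ye^{-w^2/2a}\,dw\,dy .
\]

\begin{theorem}[Exact growth rate of the activity]\label{th:growth}
Let $D>0$. If $0\le b<L$, the sequence $(A_n)$ is bounded. If $b>L$, then for
each solution there is $p\ge0$ such that
\[
A_n=p\,(b/L)^n+O(1)\qquad\text{as }n\to\infty .
\]
In this case $p>0$ as soon as $\int_{-D}^0N^0$ exceeds a number that depends
only on $\rho^0$ and the parameters. If $b>L+H(V_R)\,(V_F)_+$, then $p>0$ for
every solution.
\end{theorem}
\begin{proof}
Since $I\ge0$, \eqref{lyap} shows that $|m|\le M$ on $[0,\infty)$, where $M$
depends only on $\rho^0$, $a$, $V_R$ and $V_F$. Integrating \eqref{mean} over
$[nD,(n+1)D]$, we get
\[
|LA_{n+1}-bA_n|\le(2+D)M .
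\]
This settles the case $b<L$. If $b>L$, summing a geometric series shows that
$(L/b)^nA_n$ has a limit $p\ge0$ and that $|A_n-p(b/L)^n|\le(2+D)M/(b-L)$ for
all $n\ge0$. In particular $p>0$ if $A_0>(2+D)M/(b-L)$.

Suppose that $p=0$. Then $(A_n)$ is bounded, and \eqref{mean} gives
\[
(b-L)\int_0^{nD}N\,dt=\int_0^{nD}m\,dt+O(1)\le V_F\,nD+O(1).
\]
On the other hand $H\ge0$, $H(V_F)=0$ and $\cL H=-1+IH'\le-1$. By \eqref{weak},
$H(V_R)\int_0^tN\ge t-\int H\rho^0$. Letting $n\to\infty$, we conclude that
$b-L\le H(V_R)V_F$.
\end{proof}

\begin{remark}
For $V_F\le0$ and $b>L$, periodic solutions are excluded in
\cite[Theorem 5.4]{CRSS}. Theorem \ref{th:growth} shows that in this range the
activity of every solution grows exponentially.
\end{remark}

In the second mechanism the number of spikes stays bounded. The network fires
one volley per delay interval, and the volleys become sharper and sharper.

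\begin{theorem}[Blow-up in infinite time for $b<L$]\label{th:pulse}
Let $0<V_F<b<L$. There are $\delta,D_0>0$ such that, if $D\ge D_0$ and
$a\le\delta e^{-2D}$, then \eqref{eq}--\eqref{bc} has a solution with
$\max_{[nD,nD+\delta]}N\to\infty$ as $n\to\infty$.
\end{theorem}
\begin{proof}
Fix $\gamma>0$ such that $3\gamma\le V_F$, $V_F+3\gamma\le b$ and
$b+\gamma\le L$. Then $V_R\le-4\gamma$. In this proof $C$ depends only on $V_R$,
$V_F$, $b$ and $\gamma$, and we assume $\delta<1\le D$. Set
$Q_n(s)=\int_0^sI(nD+r)\,dr$, so that $Q_{n+1}(s)=b\int_0^sN(nD+r)\,dr$.
Consider the property
\begin{equation}\label{Hn}
\int v^2\rho(v,nD)\le\delta,\qquad |Q_n(\delta)-b|\le\gamma,\qquad
\int_\delta^De^{2(s-\delta)}I(nD+s)\,ds\le\gamma .
\end{equation}
It holds for $n=0$ if $\rho^0$ is a smooth bump close to $0$ and $N^0$ is a bump
of integral $1$ supported in $(-D,-D+\delta)$. We assume it at rank $n$ and
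prove it at rank $n+1$, writing $s=t-nD$.

\emph{Step 1: the volley, $0\le s\le\delta$.} By \eqref{lyap},
$\int\varphi_0\rho\le\delta+2a\le3\delta$, and so $\int v^2\rho\le C$. The
function $\psi=1-\cos\big(2\pi(v-Q_n(s))/L\big)$ takes the same value at $V_R$
and $V_F$, and $|\cL\psi|\le C(1+|v|)$. Therefore $\int\psi\rho\le C\delta$.

Suppose that $x=Q_n(s)-jL$ lies in $[V_R+\gamma,V_F-\gamma]$ for some
$j\in\{0,1\}$. Then $(v-x)^2\le C(\psi+\varphi_0)$ for all $v\le V_F$, as one
sees by separating the cases $v\ge V_R-\gamma/2$ and $v<V_R-\gamma/2$. Hence
$\int(v-x)^2\rho\le C\delta$. Integrating \eqref{mean} over $[0,s]$ gives, for
$\delta$ small,
\begin{equation}\label{stair}
|Q_{n+1}(s)-jb|\le C\sqrt\delta\le\gamma .
\end{equation}
At $s=\delta$ this applies with $j=1$ and $x\le0$. We obtain the second
inequality of \eqref{Hn} at rank $n+1$, and also $\int v_+^2\rho\le C\delta$ at
$s=\delta$.

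\emph{Step 2: the relaxation, $\delta\le s\le D$.} Let $c'=-c+I$ with
$c(\delta)=0$. By \eqref{Hn}, $0\le c(s)\le\gamma e^{-(s-\delta)}$. By
\eqref{weak} and \eqref{frame}, the functions $q_1=\int(v-c)_+^2\rho$ and
$q_2=\int(-v)_+^2\rho$ satisfy
\[
q_1'\le-2q_1+2a-\gamma^2N,\qquad q_2'\le-2q_2+2a+V_R^2N .
\]
The first inequality gives
\[
e^{2(D-\delta)}q_1(D)+\gamma^2\int_\delta^De^{2(s-\delta)}N(nD+s)\,ds
\le C\delta+ae^{2D}\le C\delta .
\]
For $\delta$ small, this is the third inequality of \eqref{Hn} at rank $n+1$.
It also implies $q_2(D)\le Ce^{-2D}$. Hence
$\int v^2\rho\le q_2+2q_1+2c^2\le Ce^{-2D}$ at $s=D$, which is at most $\delta$
for $D$ large. So \eqref{Hn} holds for all $n$.

\emph{Step 3: sharpening.} Let $s_n\in(0,\delta)$ be the first time at which
$Q_n=V_F-\gamma$. By \eqref{stair} with $j=0$, we have $Q_{n+1}(s_n)\le\gamma$,
whereas $Q_{n+1}(s_{n+1})\ge2\gamma$. Therefore $s_{n+1}>s_n$ and
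\[
b\,(s_{n+1}-s_n)\max_{[nD,nD+\delta]}N\ge\gamma .
\]
The result follows, because $\sum_n(s_{n+1}-s_n)\le\delta$.
\end{proof}

\section{Qualitative properties: relaxation and oscillations}

Both parts of this section use the following comparison of two solutions.

\begin{lemma}[Weighted $L^1$ stability]\label{lem:kato}
Let $(\rho_i,N_i)$, $i=1,2$, solve \eqref{lin} with inputs $I_i$, and let
$w=\rho_1-\rho_2$. For every nonnegative test function $\varphi(v)$,
\[
\frac d{dt}\int\varphi|w|+\big[\varphi(V_F)-\varphi(V_R)\big]|N_1-N_2|
\le\int\big[(I_1-v)\varphi'+a\varphi''\big]|w|
+|I_1-I_2|\int\varphi|\partial_v\rho_2|
\]
in the sense of distributions in time.
\end{lemma}
\begin{proof}
The difference solves
\[
\partial_tw+\partial_v[(I_1-v)w]-a\partial_{vv}w
=(N_1-N_2)\delta_{V_R}-(I_1-I_2)\partial_v\rho_2 .
\]
Let $\chi=\min(1,(V_F-v)/\varepsilon)$ with $\varepsilon<L$. Let $\Phi$ be a
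smooth convex approximation of $|\cdot|$ with $\Phi(0)=0$ and $|\Phi'|\le1$. We
multiply by $\Phi'(w)\varphi\chi$, integrate by parts, drop the nonpositive
term containing $\Phi''$, and let $\Phi\to|\cdot|$. The reset contributes at
most $\varphi(V_R)|N_1-N_2|$. The Dirac mass in $\chi''$ contributes
$-a(\varphi|w|)(V_F-\varepsilon)/\varepsilon$, which tends to
$-\varphi(V_F)|N_1-N_2|$ as $\varepsilon\to0$. The terms containing $\chi'$ tend
to zero, since $w=O(\varepsilon)$ on the support of $\chi'$.
\end{proof}

\subsection{Convergence of all solutions for small connectivities}

We need a contraction property for bounded inputs. For inhibitory inputs it is
due to Rieutord and Salort \cite{RiS}. We give a short proof that covers both
signs, following the version of Harris' method in \cite{HM}.

\begin{lemma}[Contraction for the linear problem]\label{lem:harris}
There are structural constants $\beta>0$ and $\vartheta\in(0,1)$ with the
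following property. Set $\|f\|=\int(1+\beta\varphi_0)|f|$. If $|I|\le1$ on
$[0,1]$, then any two solutions of \eqref{lin} with input $I$ satisfy
$\|\rho_1(1)-\rho_2(1)\|\le\vartheta\|\rho_1(0)-\rho_2(0)\|$.
\end{lemma}
\begin{proof}
Let $K_0=(|V_R|+1)^2+2a$. By Lemma \ref{lem:kato} and \eqref{lyap}, the map
$P:\rho(0)\mapsto\rho(1)$ extends by density to a positive, mass preserving
linear operator on $L^1((1+\varphi_0)dv)$, and
\[
\int\varphi_0|Pf|\le e^{-1}\int\varphi_0|f|+K_0\int|f| .
\]

Let $f$ be an admissible density with $\int\varphi_0f<16K_0$. The corresponding
solution satisfies $\int v^2\rho\le C$ and, by Proposition \ref{prop:dens},
$\rho\le C$ for $t\in[\frac14,\frac12]$. So there is a structural compact
interval $\Omega\subset(-\infty,V_F)$, of length at least $1$, that carries mass
at least $\frac12$ at these times. Since the reset source is nonnegative,
Theorem \ref{th:harnack} gives $Pf\ge\varepsilon$ on $\Omega$, with
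$\varepsilon>0$ structural. By density, this holds for all probability
densities with $\int\varphi_0f<16K_0$.

Take $\beta=\varepsilon/(2K_0)$. Let $\int w=0$, $\int|w|=1$ and
$Y=\int\varphi_0|w|$. If $Y\ge8K_0$, then
\[
\|Pw\|\le1+\frac{\beta Y}2\le\frac{1+4\beta K_0}{1+8\beta K_0}\,\|w\| .
\]
If $Y<8K_0$, the lower bound applies to $2w_+$ and $2w_-$. Thus
$\int|Pw|\le1-\varepsilon$, and
$\|Pw\|\le1-\varepsilon/2+\beta Y/e\le\max(1-\varepsilon/2,1/e)\|w\|$.
\end{proof}

\begin{theorem}[Global exponential convergence]\label{th:conv}
There are structural constants $\eta,\lambda>0$ such that, if $|b|\le\eta$, the
steady state $(\rho_\infty,N_\infty)$ is unique and, for every $D>0$, every
solution of \eqref{eq}--\eqref{bc} satisfies
\[
\int(1+v^2)|\rho(v,t)-\rho_\infty(v)|\,dv+|N(t)-N_\infty|
\le C'e^{-\lambda t/(1+D)}\qquad(t\ge0).
\]
The constant $C'$ may depend on the datum and on the parameters.
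\end{theorem}
\begin{proof}
Let $K$ be given by Theorem \ref{th:main} ii) with $\bar b=b_*/2$. Take
$\eta\le b_*/2$ with $\eta K<1$. A steady state exists by Theorem
\ref{th:steady}. It is a solution, so $N_\infty\le K$ and $|bN_\infty|\le1$, and
its explicit form gives $\|\partial_v\rho_\infty\|\le C$. For any solution,
Theorem \ref{th:main} provides $t_0\ge D$ such that $|I|\le1$ on $[t_0,\infty)$.

Set $E(t)=\|\rho(t)-\rho_\infty\|$ and $J(t)=\int_t^{t+1}|N-N_\infty|\,ds$. We
claim that, for $t\ge t_0$,
\begin{equation}\label{gain}
E(t+1)\le\vartheta E(t)+C|b|J(t-D),\qquad J(t)\le CE(t)+C|b|J(t-D).
\end{equation}
Let $\tilde\rho$ solve \eqref{lin} with input $I$ and
$\tilde\rho(t)=\rho_\infty$. Lemma \ref{lem:harris} gives
$\|\rho(t+1)-\tilde\rho(t+1)\|\le\vartheta E(t)$. Lemma \ref{lem:kato}, with
$\rho_2=\rho_\infty$ and $\varphi=1+\beta\varphi_0$, and Gronwall's lemma give
$\|\tilde\rho(t+1)-\rho_\infty\|\le C|b|J(t-D)$. This is the first inequality.
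For the second, we apply Lemma \ref{lem:kato} to $\rho$ and $\rho_\infty$. The
choice $\varphi=1$ bounds $\int|\rho-\rho_\infty|$ on $[t,t+1]$ by
$E(t)+C|b|J(t-D)$, and the choice $\varphi=e^v$ then bounds $J(t)$.

Choose $\lambda_0\in(0,1]$ with $\vartheta e^{\lambda_0}<1$, and let
$\mu=\lambda_0/(1+D)$. Denote by $\bar E$ and $\bar J$ the suprema of
$e^{\mu t}E(t)$ and $e^{\mu t}J(t)$ over $[t_0,T]$. Since
$e^{\mu(1+D)}\le e$, \eqref{gain} implies
\[
(1-\vartheta e^{\lambda_0})\bar E\le C'+C|b|\bar J,\qquad
\bar J\le C'+C\bar E+C|b|\bar J,
\]
with $C$ structural and $C'$ independent of $T$. If $\eta$ is smaller than a
structural constant, $\bar E$ and $\bar J$ are therefore bounded independently
of $T$.

Finally, $N$ is bounded and, by Lemma \ref{lem:reg}, uniformly
$\frac14$-H\"older continuous on $[1,\infty)$. Hence
$|N(t)-N_\infty|^5\le C'J(t)$ for $t\ge1$, and the estimate holds with
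$\lambda=\lambda_0/5$. Applied to another steady state, it gives uniqueness.
\end{proof}

\subsection{Existence of periodic solutions for strong inhibition}

Ikeda, Roux, Salort and Smets \cite{IRSS} described a strongly inhibited
population as a Gaussian wave whose center $c$ obeys $c'=-c+I$. We keep this
picture, but replace the approximation by inequalities that hold for the
equation itself. Point iv) below is a duality argument of the kind used in
\cite{DPSZ}. We write $\Psi(y)=(2\pi)^{-1/2}\int_y^\infty e^{-x^2/2}dx$.

\begin{lemma}[Gaussian estimates]\label{lem:gauss}
Let $\rho$ solve \eqref{lin} with $I\le0$. Let $c'=-c+I$ with $c(0)\le0$, and
put $X=v-c(t)$. Assume that, at $t=0$,
\begin{equation}\label{subg}
\int e^{\mu X}\rho\le e^{a\mu^2/2}\qquad\text{for all }\mu\ge0 .
\end{equation}
Then, with structural constants $C_0,C_1\ge1$:
\begin{enumerate}
\item[i)] Inequality \eqref{subg} holds for all $t\ge0$.
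\item[ii)] If $r\ge0$ and $c\le-r$ on an interval $J\subset[0,\infty)$ of length
at most $1$, then
\[
\int_JN\,dt\le\exp\Big(-\frac{r^2}{2a}+C_0(1+r)\Big).
\]
\item[iii)] The function $W(t)=\int e^{-X}\rho$ satisfies
$W(t)\le e^{-t}W(0)+C_1$.
\item[iv)] For $0\le s<t$,
\[
\int_s^tN\ge\int\Psi\bigg(\frac{V_F-c(t)-e^{s-t}(v-c(s))}
{\sqrt{a(1-e^{2(s-t)})}}\bigg)\rho(v,s)\,dv .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
i) Fix $t$ and $\mu$, and let $\mu_s=\mu e^{s-t}$. The function
$\varphi(v,s)=\exp\big(\mu_s(v-c(s))-a\mu_s^2/2\big)$ satisfies $\cL\varphi=0$
and is nondecreasing in $v$. By \eqref{weak}, $\int\varphi\rho$ is nonincreasing
on $[0,t]$, and it is at most $1$ at $s=0$.

ii) By \eqref{frame},
$\cL e^{\mu X}=(-\mu X+a\mu^2)e^{\mu X}\le1+a\mu^2e^{\mu X}$. Integrating
\eqref{weak} over $J$ and using i), we get
\[
e^{\mu r}\big(e^{\mu V_F}-e^{\mu V_R}\big)\int_JN\le(2+a\mu^2)e^{a\mu^2/2}.
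\]
We take $\mu=(r+1)/a$, for which $a\mu^2/2-\mu r=(1-r^2)/(2a)$.

iii) We have $\cL e^{-X}=(X+a)e^{-X}\le-e^{-X}+e^a$. Since $c\le0$, this gives
$W'\le-W+e^a+e^{-V_R}N$, and we conclude with ii) for $r=0$. To justify the
test function, replace $e^{-X}$ by its tangent line for $X\le-k$. The same
inequalities hold for $k\ge1$, and we let $k\to\infty$.

iv) Denote by $\varphi(v,s)$ the factor $\Psi(\dots)$. It satisfies
$\cL\varphi=0$ for $s<t$ and takes values in $[0,1]$, so
$\frac d{ds}\int\varphi\rho\ge-N$. As $s\to t$, it tends to zero for every
$v<V_F$, so $\int\varphi\rho\to0$.
\end{proof}

\begin{theorem}[Periodic solutions]\label{th:per}
There are structural constants $g_0,C_*>1$ such that, if
\[
b\le-g_0\qquad\text{and}\qquad D\ge\frac{C_*}{\sqrt{\log|b|}},
\]
then \eqref{eq}--\eqref{bc} has a nonconstant periodic classical solution. Its
minimal period $T$ and its mean potential $m$ satisfy
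\[
T=2D+(1-e^{-2D})\log|b|+O\big(\sqrt{\log|b|}\big),\qquad
\log(\max m-\min m)=(1-e^{-2D})\log|b|+O\big(\sqrt{\log|b|}\big),
\]
with structural implied constants. In particular, for every $D>0$, such a
solution exists for all sufficiently negative $b$.
\end{theorem}
\begin{proof}
As is classical for scalar equations with delayed negative feedback
\cite[Chapter XV]{DGVW}, we look for a fixed point of a return map. Set
\[
g=-b,\qquad \ell=\sqrt{2a\log g},\qquad r=\ell+2aC_0,\qquad M=2e^2C_1 .
\]
Throughout, $g$ is larger than a structural constant. Let $\cK$ be the set of
admissible pairs $(\rho^0,N^0)$ such that
\begin{enumerate}
\item[(a)] $\int e^{\mu(v+\ell^2)}\rho^0\le e^{a\mu^2/2}$ for all $\mu\ge0$;
\item[(b)] $\int e^{-(v+\ell^2)}\rho^0\le M$;
\item[(c)] $g\int_JN^0\le1$ for every interval $J\subset[-D,0]$ of length at
most $1$.
\end{enumerate}
This is a convex subset of $L^1(-\infty,V_F)\times C([-D,0])$. It contains
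$(\rho^0,0)$ for any smooth density supported in $[-\ell^2-1,-\ell^2]$.

For a solution starting in $\cK$, we apply Lemma \ref{lem:gauss} with
$c(0)=-\ell^2$, that is,
\begin{equation}\label{c}
c(t)=-\ell^2e^{-t}-g\int_{-D}^{t-D}e^{-(t-D-s)}N(s)\,ds .
\end{equation}
In particular $W\le M+C_1$ at all times. Call a time interval \emph{quiet} if
$g\int_JN\le1$ for all its subintervals $J$ of length at most $1$. Since
$-r^2/(2a)+C_0(1+r)=-\log g-C_0(\ell-1)$, Lemma \ref{lem:gauss} ii) shows that
any interval on which $c\le-r$ is quiet. Moreover, for $0\le s\le t$,
\begin{equation}\label{free}
c(t)\le e^{s-t}c(s),\qquad\text{and}\qquad
c(t)\ge e^{s-t}c(s)-2\ \text{ if }[s-D,t-D]\text{ is quiet},
\end{equation}
because $\sum_{k\ge0}e^{-k}<2$.

\emph{Step 1: the population overshoots.} Let $t_0=\log(\ell^2/r)$. By
\eqref{free}, $c\le-r$ on $[0,t_0]$. Thus both $[-D,0]$ and $[0,t_0]$ are quiet,
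and \eqref{c} gives
\begin{equation}\label{rise}
c(t)\ge-\ell^2e^{-t}-4\qquad\text{on }[0,t_0+D].
\end{equation}
Let $\tau\in[0,D]$. We apply Lemma \ref{lem:gauss} iv) with $s=\tau$ and
$t=t_0+\tau$, so that $-c(t)\le re^{-\tau}+4$ and $e^{s-t}=r/\ell^2$. By
Markov's inequality, at least half of the mass at time $s$ lies in
$\{X\ge-\log(2M+2C_1)\}$. On this set the argument of $\Psi$ is at most
$\ell e^{-\tau}/\sqrt a+C$. As $\Psi(y)\ge(2\pi)^{-1/2}e^{-(y+1)^2/2}$ for
$y\ge0$, we find
\[
\int_\tau^{t_0+\tau}N\ge\exp\big(-e^{-2\tau}\log g-C\ell\big).
\]
We insert this in \eqref{c} and use $e^{-t_0}\ge1/\ell$. For a structural
$C_2>0$,
\begin{equation}\label{kick}
-c(t_0+D+\tau)\ge\exp\big((1-e^{-2\tau})\log g-C_2\ell\big)
\qquad(0\le\tau\le D).
\end{equation}

\emph{Step 2: the return time.} Let $d=2a(C_2+1)/\ell$. We choose $C_*$ so that
the hypothesis implies $D\ge d$. For $g$ large we have $d\le\frac12$, and hence
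$1-e^{-2d}\ge d$. The right-hand side of \eqref{kick} is then at least $e^\ell$
for $\tau\in[d,D]$. Set $t_1=t_0+2D+d$. Using \eqref{free} on
$[t_0+2D,t_1]$, we obtain
\begin{equation}\label{deep}
c\le-e^{\ell-1}\le-e^3\ell^2\qquad\text{on }[t_1-D,t_1].
\end{equation}
The time $t_1$ does not depend on the datum. We define
\[
T=t_1+\log\frac{|c(t_1)|}{\ell^2}\ge t_1+3,\qquad
\mathcal P(\rho^0,N^0)=\big(\rho(\cdot,T),\,N(T+\cdot)|_{[-D,0]}\big).
\]
By \eqref{deep} and \eqref{free}, $c\le-\ell^2\le-r$ on $[t_1-D,T]$. This
interval is therefore quiet, and \eqref{free} gives
\begin{equation}\label{back}
-\ell^2e^{T-t}-2\le c(t)\le-\ell^2e^{T-t}\qquad\text{on }[t_1,T].
\end{equation}

We also need an upper bound for $|c|$. On $[0,t_1-D]$ we have
$c\le-re^{-D-d}$. Since $d\log g\le C\ell$, Lemma \ref{lem:gauss} ii) bounds the
integral of $N$ over any subinterval of length at most $1$ by
$\exp(-e^{-2D}\log g+C\ell)$. By \eqref{c} and \eqref{back},
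$|c|\le\exp((1-e^{-2D})\log g+C\ell)$ on $[0,T]$. Together with \eqref{kick} for
$\tau=D$, this yields
\begin{equation}\label{size}
\log|c(t_1)|,\quad\log\max_{[0,T]}|c|\quad\text{and}\quad T-2D\quad
\text{are all equal to}\quad(1-e^{-2D})\log g+O(\ell).
\end{equation}

\emph{Step 3: $\mathcal P$ maps $\cK$ into $\cK$.} The image is admissible by
Theorem \ref{th:exist}. At time $T$, \eqref{back} gives
$X-2\le v+\ell^2\le X$. Condition (a) thus follows from Lemma \ref{lem:gauss}
i). Condition (b) follows from $e^2W(T)\le e^2(e^{-3}M+C_1)\le M$. Condition (c)
holds because $[T-D,T]$ is quiet.

\emph{Step 4: compactness.} By (a) and (b), $\sigma(0)\le C$. Proposition
\ref{prop:dens} and \eqref{inhib} give $\rho\le C$, $N\le C$ and $|I|\le Cg$ for
$t\ge D+2$, and in particular on $[T-D-1,T]$. By \eqref{back} and the bound on
$W$, the integral $\int e^{-v}\rho(v,T-1)$ is bounded uniformly on $\cK$. Lemma
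\ref{lem:reg} now provides, uniformly on $\cK$, a $C^{1/4}$ bound for $N$ on
$[T-D,T]$, a $C^{3/2}$ bound for $\rho(\cdot,T)$ on each side of $V_R$, and a
bound for $e^{-v}(\rho+|\partial_v\rho|)$ at time $T$. By the Arzel\`a--Ascoli
theorem, the closure of $\mathcal P(\cK)$ is compact and consists of admissible
pairs. Conditions (a)--(c) pass to the limit by Fatou's lemma, so this closure
lies in $\cK$.

\emph{Step 5: continuity.} Let $(\rho^0_k,N_k^0)\to(\rho^0,N^0)$ in $\cK$. We
use Lemma \ref{lem:kato} with $\rho_1=\rho_k$ and $\rho_2=\rho$, first for
$\varphi=1$ and then for $\varphi=e^v$. Note that $(I_k-v+a)e^v\le C$, because
$I_k\le0$. We find that, if $I_k\to I$ in $L^1(0,jD)$, then $\rho_k\to\rho$ in
$C([0,jD];L^1)$ and $N_k\to N$ in $L^1(0,jD)$. By induction this holds for every
$j$. Hence $c_k(t_1)\to c(t_1)$ and $T_k\to T$. It follows that
$\mathcal P(\rho_k^0,N_k^0)\to\mathcal P(\rho^0,N^0)$ in $L^1\times L^1$, and
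then in $L^1\times C$ by Step 4.

\emph{Step 6: conclusion.} By Theorem \ref{th:schauder}, $\mathcal P$ has a
fixed point. By uniqueness for the Cauchy problem, the corresponding solution is
$T$-periodic. Jensen's inequality, \eqref{subg} and the bound on $W$ give
$|m-c|\le C$. So, for $g$ large, \eqref{rise} implies $m>-2\ell^2$ on
$[0,t_0+D]$, while \eqref{deep} and \eqref{back} imply $m<-2\ell^2$ on
$[t_0+D+d,T-1]$. Every number in $[d,T-1]$ is the difference between a point of
the second interval and a point of the first, so none of them is a period. For
$k\ge2$, the number $T/k$ has a multiple in $[T/3,2T/3]\subset[d,T-1]$. Hence
the solution is nonconstant and $T$ is its minimal period. The two expansions
follow from \eqref{size} and \eqref{deep}, since $-2\ell^2<\max m\le V_F$.
\end{proof}

\begin{remark}
The constants in Theorem \ref{th:per} do not depend on $D$. For a fixed
$b\le-g_0$, periodic solutions therefore exist for all large delays, and
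$T/(2D)\to1$ as $D\to\infty$. This is the period anticipated in
\cite{CCR1,CCR2,RiS}.
\end{remark}

\section{Conclusions and open problems}

Global existence for the delayed NNLIF model comes with bounds that hold for
all times. The density remains bounded whatever the input. From one delay
interval to the next, the firing rate is asymptotically amplified by a factor
of at most $b_+/b_*$, up to an additive constant. Below $b_*$ the size of the
initial datum is thus forgotten, which is why weak networks relax from any
state and for any delay. The delay does not always prevent synchronization,
which can take place in infinite time even though $b<V_F-V_R$. Under strong
inhibition, any positive delay produces periodic solutions.

Some questions are not answered here. For given $a$, $V_R$ and $V_F$, we do not
know the exact connectivity in $[b_*,L]$ at which unbounded firing rates first
appear, and our $\eta$ is not explicit. We have not proved that the periodic
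solution is unique or stable, nor that it exists in the whole region of linear
instability found in \cite{CCR1}. We also leave open the convergence toward the
plateau of \cite{CRL} for the growing solutions of Theorem \ref{th:growth}.

\appendix
\section{Technical results from the literature}

\begin{theorem}[Global classical solutions, {\cite[Sections 3 and 4]{CRSS}}]
\label{th:exist}
Let $D>0$ and $b\in\R$. For every admissible pair, \eqref{eq}--\eqref{bc} has a
unique global classical solution, and the same holds if a constant $b_0$ is
added to the drift. The functions $\rho$ and $N$ are continuous and
nonnegative, and $\rho$ is $C^{2,1}$ for $t>0$ and $v\ne V_R,V_F$. Each
$\rho(\cdot,t)$ is admissible, and $(1+|v|)^k(\rho+|\partial_v\rho|)$ is bounded
on bounded time intervals for every $k$.
\end{theorem}
This also covers \eqref{lin} on any interval $[0,T]$: take $b=1$, $D>T$,
$b_0=\min_{[0,T]}I$ and $N^0(t-D)=I(t)-b_0$ for $t\in[0,T]$.

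\begin{theorem}[Steady states, {\cite[Theorem 3.1]{CCP}}]\label{th:steady}
If $b<L$, there is at least one steady state. Every steady state has the form
\[
\rho_\infty(v)=\frac{N_\infty}a\,e^{-(v-bN_\infty)^2/2a}
\int_{\max(v,V_R)}^{V_F}e^{(w-bN_\infty)^2/2a}\,dw .
\]
\end{theorem}

\begin{theorem}[Weak Harnack inequality, \cite{Tr}]\label{th:harnack}
Let $\Omega\subset(-\infty,V_F)$ be a compact interval and let $|I|\le1$. Let
$\rho\ge0$ be a continuous weak super-solution of
$\partial_t\rho+\partial_v[(I-v)\rho]-a\partial_{vv}\rho=0$ on
$(-\infty,V_F)\times(0,1]$. Then
$\int_{1/4}^{1/2}\int_\Omega\rho\,dv\,dt\le C\min_\Omega\rho(\cdot,1)$, where
$C$ depends only on $a$, $V_F$ and $\Omega$.
\end{theorem}

\begin{theorem}[Schauder, see \cite{GD}]\label{th:schauder}
Let $\cK$ be a nonempty convex subset of a normed space, not necessarily closed.
Every continuous map from $\cK$ into a compact subset of $\cK$ has a fixed
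point.
\end{theorem}

The last statement is an application of the local $W^{2,1}_p$ estimates of
\cite[Chapter IV]{LSU}. Its constants depend only on $\Lambda$, $a$, $V_R$ and
$V_F$.

\begin{lemma}[Regularity]\label{lem:reg}
Let $t\ge1$, and let a solution of \eqref{lin} satisfy $|I|,N,\rho\le\Lambda$
during $[t-1,t]$. Then $N$ is bounded in $C^{1/4}([t-\frac12,t])$. If also
$\int e^{-v}\rho(v,t-1)\le\Lambda$, then $\rho(\cdot,t)$ is bounded in
$C^{3/2}((-\infty,V_R])$ and in $C^{3/2}([V_R,V_F])$, and
$\rho+|\partial_v\rho|\le Ce^v$ at time $t$.
\end{lemma}
\begin{proof}
Away from $V_R$, $\rho$ is a bounded solution of a parabolic equation with
locally bounded coefficients, and it vanishes at $V_F$. The interior and
boundary $W^{2,1}_6$ estimates, with the parabolic Sobolev embedding, bound
$\partial_v\rho$ locally in $C^{1/2,1/4}$ up to $v=V_F$. This gives the claim on
$N$.

Near $V_R$, let $\zeta$ be a smooth function of time that vanishes before
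$t-\frac12$ and equals $1$ after $t-\frac14$. Let $S$ solve
$S_s-aS_{vv}=\zeta N\delta_{V_R}$ on $\R$ with zero initial value. On each side
of $V_R$, $S_v$ solves the heat equation with boundary value $\mp\zeta N/(2a)$,
so it is bounded in $C^{1/2,1/4}$. After $t-\frac14$, the function $w=\rho-S$
solves $w_s-aw_{vv}+(I-v)w_v=\rho-(I-v)S_v$ across $V_R$. The right-hand side is
locally bounded, so the interior estimate applies to $w$.

Near $-\infty$ we use Duhamel's formula for \eqref{line}:
\[
\rho(v,t)=\int p_{t-1}(y,v)\rho(y,t-1)\,dy
+\int_{t-1}^tN(s)\big[p_s(V_R,v)-p_s(V_F,v)\big]ds .
\]
Here $p_s(y,\cdot)$ is the Gaussian density with mean
$e^{s-t}y+\int_s^te^{r-t}I(r)\,dr$ and variance $a(1-e^{2(s-t)})$. For $j\le2$
we have $|\partial_v^jp_{t-1}(y,v)|\le Ce^{v-y/e}$. We also have
$|\partial_v^jp_s(y,v)|\le Ce^v$ when $y\in\{V_R,V_F\}$ and $v\le-C$. Hence
$|\partial_v^j\rho(v,t)|\le Ce^v$ for $v\le-C$ and $j\le2$.
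\end{proof}

\end{document}
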